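\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\fm}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global regularity for the fKdV equation]{On the global regularity of solutions for the negative fractional KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

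\begin{abstract}
We consider the fractional KdV equation $\p_tu-\p_xD^{a+1}u+u\p_xu=0$ on the line for all $a<-2$. We prove that small Sobolev data generate global solutions which remain small and disperse. No spatial localization and no vanishing at zero frequency are assumed. When $-4\le a<-2$, smallness is required only in the scale-invariant space $\dot B^{-a-1/2}_{2,1}$. This index is optimal: in every Sobolev space of lower order there are arbitrarily small smooth data that break in finite time.
\end{abstract}

\maketitle

\section{Introduction}

We study the lifespan of real solutions to the Cauchy problem for the fractional KdV equation (fKdV) with negative dispersion,
\begin{equation}\label{fkdv}
\begin{cases}
\p_tu-\p_xD^{a+1}u+u\p_xu=0,\quad x,t\in\R,\quad a<-2,\\
u(x,0)=\phi(x).
\end{cases}
\end{equation}
Here $D$ is the Fourier multiplier with symbol $|\xi|$. Without the linear term this is the Burgers equation, whose nonzero smooth solutions vanishing at infinity all break: they stay bounded while their slope blows up. A basic question about the fKdV family is whether dispersion can prevent this, see \cite{KS,LPS}. The answer depends on $a$.

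$\bullet$ \emph{Dispersion $a>-1$.} This range contains the KdV and Benjamin--Ono equations. Smooth solutions are also global for somewhat weaker dispersion, for instance when $-\frac17<a<0$ \cite{MPV}.

$\bullet$ \emph{Dispersion $-2\le a<-1$.} Large solutions may break \cite{OP,SW1}, and data of size $\ep$ have lifespan at least of order $\ep^{-2}$ \cite{EW,HITW}. For small localized data and a cubic nonlinearity, global solutions are constructed in \cite{SW2} when $a>-2$.

$\bullet$ \emph{Dispersion $-\frac52<a<-2$.} Cunha, Ria\~no and Pastor \cite{CRP} construct solutions in $H^s\cap\dot H^{(a+1)\theta}$, $s>\frac32$, study the polynomial weights that these solutions propagate, and prove unique continuation principles. Their theory is local in time, and it is our starting point.

$\bullet$ \emph{Dispersion $a=-3$.} Up to signs, this is the reduced Ostrovsky, or Ostrovsky--Hunter, equation for long waves in a rotating fluid. Steep data break \cite{LiuPS}. Grimshaw and Pelinovsky \cite{GP}, proving part of a conjecture in \cite{GHJ}, showed that $H^3$ data with $1+3\phi''>0$ (in our sign convention) give global solutions. Their proof uses complete integrability.

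For $a<-2$ and $a\ne-3$ we know of no earlier global regularity result, even for small Schwartz data. The purpose of this paper is to prove one for every $a<-2$.

The quantities formally conserved by \eqref{fkdv} are
\[
\int u^2\,dx\qquad\text{and}\qquad\int\Big(\frac12|D^{\frac{a+1}2}u|^2-\frac16u^3\Big)dx ,
\]
and neither controls a derivative of $u$. The equation is invariant under
\begin{equation}\label{scaling}
u(x,t)\mapsto\la^{a+1}u(\la x,\la^{a+2}t),
\end{equation}
so its critical Sobolev index is $s_c=-a-\frac12>\frac32$. We measure smallness in the norm
\[
\|\phi\|_X=\sum_{j\in\mathbb Z}2^{js_c+|j|\vartheta}\|\widehat\phi\|_{L^2(2^j\le|\xi|<2^{j+1})},\qquad\vartheta=\max\Big\{0,-\frac a2-2\Big\}.
\]
For $-4\le a<-2$ we have $\vartheta=0$, and $X$ is the critical Besov space $\dot B^{s_c}_{2,1}$. Solutions are understood in the Duhamel sense. Our main result is the following.

\begin{theorem}\label{main}
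Let $a<-2$ and $s\ge s_c$. There is $\ep_0=\ep_0(a,s)>0$ such that, for every real $\phi\in H^s(\R)$ with $\|\phi\|_X\le\ep_0$, problem \eqref{fkdv} has a unique global solution $u\in C(\R;H^s(\R))$. Moreover:
\begin{itemize}
\item[(i)] $\sup_t\|u(t)\|_X\les\|\phi\|_X$ and $\sup_t\|u(t)\|_{H^s}\les\|\phi\|_{H^s}$;
\item[(ii)] $\|D^{-\frac{5a+3}6}u\|_{L^6(\R^2)}\les\|\phi\|_X^{2/3}$;
\item[(iii)] $\|u(t)\|_{W^{1,\infty}}+\|D^{-a-1}u(t)\|_{L^\infty}\to0$ as $|t|\to\infty$.
\end{itemize}
\end{theorem}

Below the critical index the conclusion fails.

\begin{proposition}\label{breaking}
Let $a<-2$ and $s<s_c$. There are Schwartz functions of arbitrarily small $H^s$ norm for which the solution of \eqref{fkdv} breaks in finite time.
\end{proposition}

For $s>s_c+\vartheta$ we have $H^s\hookrightarrow X$. Also, $\|\phi(\la\,\cdot)\|_X\les\la^{-a-1-\vartheta}\|\phi\|_X$ for $\la\le1$, and the exponent is positive. This gives:

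\begin{corollary}\label{cor}
Let $a<-2$ and $s>s_c+\vartheta$. All sufficiently small data in $H^s$ generate global solutions. So does $\phi(\la x)$, for any $\phi\in H^s$ and all sufficiently small $\la>0$. In particular, if $-4\le a<-2$, small data global well-posedness in $H^s$ holds for $s>-a-\frac12$ and fails for $s<-a-\frac12$.
\end{corollary}

\begin{remark}
(a) The second statement of Corollary \ref{cor} provides global solutions of arbitrarily large amplitude and mass.

(b) For $-\frac52<a<-2$, the weighted solutions of \cite[Theorem 1.1 (i), (ii)]{CRP} are global under the hypotheses of Theorem \ref{main}, however large their weighted norms. Indeed, their time of existence depends only on the $H^s\cap\dot H^{(a+1)\theta}$ norm, which grows at most linearly by (i) and \cite[Remark 3.2]{CRP}.

(c) We do not decide whether smallness in $H^{s_c}$ suffices. For $a<-4$ the range $s_c\le s\le s_c+\vartheta$ remains open.
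\end{remark}

Let us describe the proof. The dispersion relation $\omega(\xi)=\xi|\xi|^{a+1}$ has no three-wave resonances, so a normal form \cite{Shatah} formally makes the equation cubic. A wave of frequency $k>0$ then interacts with itself with coefficient
\begin{equation}\label{kappa}
\kappa(k)=\frac{k^2}{2\omega(k)-\omega(2k)} .
\end{equation}
For $a<-2$ one has $\kappa\,\omega''>0$, which is the defocusing sign. For $-2<a<-1$ the sign is the opposite one. This places \eqref{fkdv} within the scope of the conjecture of Ifrim and Tataru, that one-dimensional defocusing cubic flows have global solutions for small nonlocalized data. They proved it for semilinear and quasilinear Schr\"odinger equations \cite{IT1,IT3} and for semilinear equations with more general dispersion \cite{IT4}, in each case for a phase-invariant cubic nonlinearity. We follow their scheme: corrected density--flux identities, interaction Morawetz estimates (which go back to \cite{CKSTT,PV}), and a bootstrap of energy, bilinear and $L^6$ bounds based on frequency envelopes \cite{Tao}.

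The main obstacle is the transport term. Low frequencies oscillate faster than high ones, and at critical regularity the stretching that they cause is large on the time scale of a high frequency. The key observation is that a low frequency version of
\[
\rho=\big(1+aD^{-a-1}u\big)^{-1/a}
\]
satisfies the continuity equation, up to errors that bilinear estimates control. For $a=-3$ this is the exactly conserved density $(1+3u_{xx})^{1/3}$ of \cite{GHJ,GP}. We measure frequencies and distances in the metric $\rho\,dx$, which removes the stretching to all orders in the amplitude.

The closest work on this point is that of Ifrim, Pineau and Tataru \cite{IPT}, who obtain global gravity water waves from small critical Besov data when the interface has dimension at least two. Their transported symbols, translation averaged bilinear bounds and advected Morawetz functionals all have counterparts below. In one dimension the balanced cubic interactions are not perturbative, so the sign of $\kappa\,\omega''$ and an $L^6$ estimate are needed in addition.

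Section \ref{prelim} sets up the bootstrap and proves the multilinear estimates. Section \ref{densities} constructs $\rho$ and the density--flux identities. Section \ref{morawetz} closes the bootstrap. Theorem \ref{main} and Proposition \ref{breaking} are proved in Section \ref{proofs}, and the local theory is recalled in the Appendix.

\section{Notation and Preliminaries}\label{prelim}

We put
\[
\beta=-a-2>0,\qquad\gamma=\beta+1,\qquad\gamma_*=\min\{\gamma,2\}.
\]
Thus $\omega(\xi)=\xi|\xi|^{-\gamma}$, $s_c=\gamma+\frac12$ and $\vartheta=\max\{0,\frac\beta2-1\}$. On $(0,\infty)$ the function $\omega$ is positive, decreasing and strictly convex. The group velocity is $v(k)=-\omega'(k)=\beta k^{-\gamma}$, and $U(t)$ is the unitary group with symbol $e^{it\omega}$.

We fix $\delta>0$, small in terms of $a$. Constants in $\les$ and $\sim$, and those called $C$, may depend on $a,s,\delta$. Constants in $O(\delta)$ and $O(\delta^2)$ depend only on $a$. We write $\|\cdot\|$ for the norm of $L^2(\R)$, $\tau_hf=f(\cdot+h)$ and $[\mu]=\min\{\mu,1\}$. The Poisson kernels $W_R(x)=R/(\pi(R^2+x^2))$ satisfy $W_R*W_{R'}=W_{R+R'}$, where $W_0$ is the Dirac mass.

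We normalize $u=\int e^{ix\xi}\widehat u\,d\xi$. For a symbol $p(\xi_1,\dots,\xi_n)$ we set
\[
\fm p=\int e^{ix\sigma}p(\xi)\prod_{j=1}^n\widehat u(\xi_j,t)\,d\xi,\qquad\sigma=\sum_j\xi_j,\qquad\Omega=\sum_j\omega(\xi_j).
\]
The same form evaluated at $f$ instead of $u$ is written $\fm p_f$.

Let $\mathcal L=(1+\delta^2)^{\mathbb Z}$. Fix $0\le\psi_0\in C_0^\infty(-1,1)$ whose integer translates sum to $1$. Let $\psi(\xi)=\psi_0(\log\xi/\log(1+\delta^2))$ for $\xi>0$, and $\psi(\xi)=0$ otherwise. For $\la\in\pm\mathcal L$ put $u_\la=\fm{\psi(\cdot/\la)}$. Then $u=\sum u_\la$ and $u_{-\la}=\overline{u_\la}$. Two frequencies are \emph{separated} if the larger modulus is at least $1+\delta$ times the smaller.

\begin{lemma}\label{local}
Let $s>\frac32$. Problem \eqref{fkdv} is locally well-posed in $H^s(\R)$, and $\|u(t)\|$ is conserved. If the maximal time $T^*$ is finite, then $\int_0^{T^*}\|\p_xu\|_{L^\infty}dt=\infty$. In particular, $T^*$ does not depend on $s$.
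\end{lemma}

\subsection{Frequency envelopes and the bootstrap}
From now on $\theta$ is a fixed number with $\vartheta<\theta<\beta/2$. Given $0\neq\phi\in H^s\cap X$, define for $\la\in\mathcal L$
\[
A_\la=\sup_{\mu\in\mathcal L}\min\Big\{\frac\la\mu,\frac\mu\la\Big\}^\theta\mu^{s_c}\|\phi_\mu\|,\qquad
e_\la=\la^{-s_c}\sup_{\mu\in\mathcal L}\min\Big\{\frac{\la^\theta}{\mu^\theta},\frac{\mu^s}{\la^s}\Big\}\mu^{s_c}\|\phi_\mu\|.
\]
By Young's inequality,
\begin{equation}\label{envsum}
\ep:=\sum_\la\max\{\la,\la^{-1}\}^\vartheta A_\la\sim\|\phi\|_X,\qquad\sum_\la\la^{2s}e_\la^2\les\|\phi\|_{H^s}^2.
\end{equation}
Moreover $\|\phi_\la\|\le e_\la$, and for $\mu\le\la$,
\begin{equation}\label{env}
\begin{gathered}
e_\la\le\la^{-s_c}A_\la,\qquad\Big(\frac\mu\la\Big)^\theta\le\frac{A_\la}{A_\mu}\le\Big(\frac\la\mu\Big)^\theta,\qquad
\Big(\frac\mu\la\Big)^{s+s_c}\le\frac{e_\la}{e_\mu}\le\Big(\frac\mu\la\Big)^{s_c-\theta},\\
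\sum_\nu A_\nu\le\ep,\qquad\sum_{\nu\le\nu'}(\nu'/\nu)^\vartheta A_\nu A_{\nu'}\le\ep^2 .
\end{gathered}
\end{equation}

Let $N$ be a large absolute integer, specified below. We consider the following bounds on $\R\times[0,T]$, for all $\mu\le\la$ in $\mathcal L$, $R\ge0$ and $h\in\R$:
\begin{align}
\|u_\la\|_{L^\infty_tL^2_x}&\le Ke_\la,\tag{H1}\label{H1}\\
\big\||u_\la|^2\,W_R*|u_\mu|^2\big\|_{L^1_{x,t}}^{1/2}&\le K\mu^{\frac\beta2-\gamma}A_\mu e_\la&&\text{if }\la\ge(1+\delta)\mu,\tag{H2}\label{H2}\\
\|\p_x(u_\la\,\tau_h\overline{u_\mu})\|_{L^2_{x,t}}&\le K(1+\la|h|)^N\la^{-\frac\beta2}A_\la e_\la&&\text{if }\la<(1+\delta)\mu,\tag{H3}\label{H3}\\
\|u_\la\|_{L^6_{x,t}}^3&\le K\la^{\frac\beta2-2\gamma}A_\la e_\la.\tag{H4}\label{H4}
\end{align}

\begin{proposition}\label{boot}
Let $(A_\la)$ and $(e_\la)$ satisfy \eqref{env}. Let $u\in C([0,T];H^\infty)$ be a solution with $\|u_\la(0)\|\le e_\la$ that obeys \eqref{H1}--\eqref{H4} for some $K\ge2$. If $\ep$ is small in terms of $K$, then \eqref{H1} holds with constant $2$, and \eqref{H2}--\eqref{H4} hold with constant $CK^{3/4}$. The constant $C$ does not depend on $K$ or $T$, and the smallness condition does not depend on $T$.
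\end{proposition}

We assume these hypotheses until the end of Section \ref{morawetz}. Constants that depend on $K$ are written $C_K$. The proposition is invariant under \eqref{scaling} with $\la\in\mathcal L$, which shifts the sequences $A_\la$ and $\la^{s_c}e_\la$. We may therefore normalize any one frequency to be $1$.

Two consequences of the hypotheses will be used often. By Bernstein's inequality,
\begin{equation}\label{bern}
\|u_\la\|_{L^\infty_{x,t}}\les K\la^{-\gamma}A_\la .
\end{equation}
Next, \eqref{H3} holds with constant $CK$ for all $\la\sim\mu$. For separated frequencies this follows from \eqref{H2} and the bound $|\tau_hu_\mu|+\mu^{-1}|\tau_h\p_xu_\mu|\les(1+\mu|h|)^2W_{1/\mu}*|u_\mu|$.

\subsection{Multilinear estimates}
A \emph{monomial} with \emph{inputs} $\la_1,\dots,\la_n\in\pm\mathcal L$ is a function built from $|u_{\la_1}|,\dots,|u_{\la_n}|$, each used once, by products and by convolutions in $x$ with kernels $W_R$. A \emph{term} of degree $n$ and \emph{size} $S$ is a function bounded by $CS$ times a convex combination of monomials with the same $n$ inputs. Sizes multiply under products. In all sums of terms below, the degree, the constant $C$ and the number of terms with given inputs are uniformly bounded. A function dominated by such a sum is itself such a sum.

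A form $\fm p$ is split into terms by writing $u=\sum u_\la$, and the sizes are read off from the symbol. Suppose that the localized symbol is a function of variables $\eta_i$, namely the $\xi_j$ and some nested or disjoint partial sums of them. Suppose that it is supported in $|\eta_i|\les\mu_i$ and that $|\prod_i(\mu_i\p_{\eta_i})^{\alpha_i}p|\les S$ for $\alpha_i\le2$. Then its Fourier transform is bounded by $CS\prod_iW_{1/\mu_i}$, so the term has size $S$. A factor that vanishes like a positive power of a partial sum is first split dyadically in that sum. These estimates, and the Taylor expansions in Section \ref{densities}, use at most an absolute number of derivatives of the symbols. We take $N$ larger than this number.

Let $\La_1\ge\dots\ge\La_n$ be the moduli of the inputs. For $n\ge4$, the \emph{defect} $d$ is $0$ if there are two disjoint separated pairs of inputs, $2$ if there is no separated pair, and $1$ otherwise. Note that $d=0$ if and only if both $(\La_1,\La_{n-1})$ and $(\La_2,\La_n)$ are separated.

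If $|\la_1+\dots+\la_n|=O(\delta)\La_1$, then $\La_1\sim\La_2$, and the following facts hold.
\begin{itemize}
\item[(F1)] If $n$ is odd, then $(\La_1,\La_n)$ is separated.
\item[(F2)] If $n=4$ and $d\ge1$, then three of the moduli agree up to a factor $1+\delta$. Hence, up to order, the inputs lie within $O(\delta)\La_1$ of a multiple of $(1,-1,1,-1)$ or of $(1,1,1,-3)$.
\end{itemize}

\begin{lemma}\label{master}
Let $\Pi$ be a monomial with $n\ge4+d$ and $\La_1\sim\La_2$. Then
\begin{equation}\label{mastereq}
\|\Pi\|_{L^1_{x,t}}\le C_K\,e_{\La_1}^2(\La_{n-1}\La_n)^{\frac\beta2}A_{\La_1}^{-d}\prod_{j\ge3}\La_j^{-\gamma}A_{\La_j}.
\end{equation}
If $d\ge1$, then $\La_{n-1}\sim\La_1$.

Suppose that \eqref{H4} holds with constant $K_4$, and that \eqref{H2} holds for the pair $(\La_1,\La_n)$ with constant $K_2$. Then $C_K$ may be replaced by $CK_2K_4$ if $(n,d)=(5,1)$, and by $CK_4^2$ if $(n,d)=(6,2)$.
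\end{lemma}

\begin{proof}
We can write $\Pi$ as the expectation of $\prod_j|\tau_{h_j}u_{\la_j}|$, where the $h_j$ are sums of independent Cauchy variables. Each difference $h_i-h_j$ then has law $W_R$ for some $R\ge0$.

If $d=0$, use the Cauchy--Schwarz inequality and \eqref{H2} for the pairs $(\La_1,\La_{n-1})$ and $(\La_2,\La_n)$. If $d\ge1$, one of these pairs is not separated, so $\La_{n-1}\sim\La_1$. For $d=1$, use \eqref{H2} for $(\La_1,\La_n)$ and \eqref{H4} for three other factors. For $d=2$, use \eqref{H4} for six factors. In each case apply \eqref{bern} to the remaining factors.
\end{proof}

We call a term \emph{critical} if $(n,d)=(5,1)$ or $(6,2)$.

\begin{definition}
A \emph{density at scale $\la$} is a sum of terms of degree $n\ge2$, with $\La_1\sim\La_2\ge\la/4$ and size $\prod_{j\ge3}\min\{\La_j,\la\}^\gamma$, in which each cubic term has a separated pair of inputs.

A \emph{source} is a sum of terms with $n\ge4+d$, $\La_1\sim\La_2\gtrsim1$ and size
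\begin{equation}\label{sourcesize}
\La_1[\La_n]^{\gamma_*-\gamma}[\La_{n-1}]^{1-\gamma_*}\prod_{j}[\La_j]^\gamma .
\end{equation}
\end{definition}

The exponents $\gamma_*-\gamma$ and $1-\gamma_*$ are nonpositive. So it is enough to verify \eqref{sourcesize} with the moduli $\nu\le\mu$ of any two inputs in place of $\La_n\le\La_{n-1}$.

\begin{lemma}\label{sums}
\begin{itemize}
\item[(i)] The terms of degree at least $3$ in a density at scale $\la$ have total $L^\infty_tL^1_x$ norm at most $C_K\ep e_\la^2$.
\item[(ii)] A source has $L^1_{x,t}$ norm at most $C_K\ep^2e_1^2$.
\item[(iii)] Let $P$ and $\wt P$ be densities at scales $1$ and $\la\ge1$, and let $R\ge0$. The terms of $P\cdot W_R*|\wt P|$ of degree $n\ge5$ and defect $d$ have total $L^1_{x,t}$ norm at most $C_K\ep^{n-4-d}A_1^2e_\la^2$. The exponent $n-4-d$ is positive unless the terms are critical. For critical terms, $C_K$ may be replaced as in Lemma \ref{master}.
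\end{itemize}
\end{lemma}

\begin{proof}
For (i), put the two largest inputs in $L^2$ and apply \eqref{bern} to the others.

For (ii), note that $1+\frac\beta2-\gamma_*\le\vartheta$. The product of \eqref{sourcesize} and \eqref{mastereq} is therefore at most
\[
C_K\,\La_1e_{\La_1}^2(\La_{n-1}/\La_n)^\vartheta A_{\La_1}^{-d}\prod_{j\ge3}A_{\La_j}.
\]
The inputs with $3\le j\le2+d$ are comparable to $\La_1$, and they cancel $A_{\La_1}^{-d}$. Since $2+d\le n-2$, the last two inputs remain, and by \eqref{env} their sum gives $\ep^2$. Finally, $\sum_{\La\gtrsim1}\La e_\La^2\les e_1^2$.

For (iii), a quintic term contains a cubic factor and so has $d\le1$. Thus $n\ge4+d$ in all cases. Call the two largest inputs of each factor principal, and denote the moduli of the other $n-4$ inputs by $\nu_i$. The two principal pairs have magnitudes $\La\ge\mu$, with $\La\gtrsim\la$ and $\mu\gtrsim1$. Since $\La_{n-1}\les\mu$, Lemma \ref{master} gives the bound
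\[
C_K\,e_\La^2\,\mu^{-\gamma-1}A_\mu^2\,(\La_n/\mu)^{\frac\beta2}A_\La^{-d}\prod_iA_{\nu_i}.
\]
If $d=0$, the sum of the last three factors over the $\nu_i$ is $\les\ep^{n-4}$. If $d\ge1$, all inputs but the smallest are comparable to $\La$. Because $\theta<\beta/2$, we have $\sum_{\nu\les\La}(\nu/\La)^{\beta/2}A_\nu\les A_\La$, so the same sum is $\les A_\La^{n-4-d}\le\ep^{n-4-d}$. The remaining sums over $\La$ and $\mu$ are geometric.
\end{proof}

\section{Density--flux identities}\label{densities}

In this section we work at frequency $1$. Let $\chi$ be smooth and even, equal to $1$ for $|\xi|\le\delta/2$ and to $0$ for $|\xi|\ge\delta$. Let $\ell=\chi(D)u$ be the low frequency part of $u$. Every form that we differentiate in time has a symbol $p$ with $\Omega p$ locally bounded. Since $u\in H^\infty$, the differentiations and integrations by parts below are legitimate.

\subsection{Transport by the low frequencies}
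For a symbol $p$ in $n$ variables and $|r-1|\le\delta$, put $p^r(\xi)=r^{1-n}p(\xi/r)$ and $\dot p=\p_rp^r|_{r=1}$. For a function $\varphi$ of one variable put
\[
\Delta\varphi(\xi,\zeta)=\chi(\zeta)\big(\varphi(\xi)+\zeta\varphi'(\xi)\big)+\chi(\xi)\big(\varphi(\zeta)+\xi\varphi'(\zeta)\big)-\varphi(\xi+\zeta).
\]
Let $\mathcal Tp=\frac i2\sum_j\Delta_j(\xi_jp)$, where $\Delta_j$ acts on the $j$th variable. This is a symbol in $n+1$ variables. For constant $r$ we have
\begin{equation}\label{transport}
\p_t\fm{p^r}+\p_x\big(\ell\fm{p^r}\big)-\ell_x\,r\p_r\fm{p^r}=\fm{i\Omega p^r}+\fm{\mathcal Tp^r}.
\end{equation}
Indeed, the last term of $\Delta$ is the contribution of $-\frac12\p_x(u^2)$ to $\p_t\fm{p^r}$. The other two terms account for the expressions containing $\ell$, because $\sum_j\p_j(\xi_jp^r)=p^r-r\p_rp^r$. We write $\mathcal D\fm p$ for the left side of \eqref{transport} at $r=1$.

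\begin{lemma}\label{delta}
\begin{itemize}
\item[(a)] If $\varphi$ vanishes on $[-\delta/3,\delta/3]$ and $|\zeta|\le\delta/10$, then
$\Delta\varphi(\xi,\zeta)=-\zeta^2\int_0^1(1-z)\varphi''(\xi+z\zeta)\,dz$.
\item[(b)] Suppose that $\varphi$ is supported in $|\xi|\le\frac32\delta$ and that $|\varphi^{(j)}(\xi)|\les|\xi|^{\alpha-j}$, where $\alpha>2$. Then the term of $\fm{\Delta\varphi}$ with inputs of moduli $\nu\le\mu$ has size $[\nu]^2[\mu]^{\alpha-2}+[\nu]^{\alpha-1}[\mu]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Taylor's formula. In (b), if $\nu\sim\mu$, each of the three parts of $\Delta\varphi$ has size $[\mu]^\alpha$. If $|\zeta|\le|\xi|/8$, then $\Delta\varphi$ vanishes unless $|\xi|\le2\delta$, and in that case $\chi(\zeta)=1$. The first and third parts then form a Taylor remainder of size $\nu^2\mu^{\alpha-2}$. The second part has size $\nu^{\alpha-1}\mu$.
\end{proof}

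\subsection{An almost conserved density}
Define
\[
f^r=D^\gamma\chi(D/r)u,\qquad g=\sum_{0<\nu\le2\delta}\nu^\gamma\,W_{1/\nu}*|u_\nu|,\qquad
\Phi=\frac12D^\gamma\chi(D)\sum_{|\mu|,|\mu'|\ge3\delta}u_\mu u_{\mu'} .
\]
The function $f^r$ and its derivatives of order at most two in $(x,r)$ are bounded by $Cg$. The terms of $\Phi$ and $\p_x\Phi$ have two comparable inputs and size $1$. By \eqref{bern}, $g+|\Phi|\le C_K\ep$. Hence the equation
\begin{equation}\label{rho}
r^{\gamma+1}+(\gamma+1)f^r(x,t)=1
\end{equation}
has a unique solution $r=\rho(x,t)$ with $|r-1|\le\delta$, and $\rho$ is $C^1$. Below, $r=\rho$ is always substituted after the indicated derivatives have been taken.

\begin{lemma}\label{rholemma}
We have $|\rho-1|+|\rho_x|\les g$ and $|\rho_x+\p_xf^1|\les g^2$. Moreover,
\[
G:=\p_t\rho+\p_x(\ell\rho)=\p_x\Phi+G_0,
\]
where $P\cdot W_R*|G_0|$ is a source for every density $P$ at scale $1$, uniformly in $R\ge0$.
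\end{lemma}

\begin{proof}
Let $J=(r^\gamma+\p_rf^r)|_{r=\rho}$. From \eqref{rho} we get $|\rho-1|+|J-1|\les g$ and $J\rho_x=-\p_xf^r|_{r=\rho}$. This proves the first two claims.

Let $\varphi_r(\xi)=\xi|\xi|^\gamma\chi(\xi/r)$ and $Q^r=\fm{\frac i2\Delta\varphi_r}$. Apply \eqref{transport} to $p=|\xi|^\gamma\chi(\xi)$ and multiply by $r^\gamma$. Since $|\xi|^\gamma\omega(\xi)=\xi$, this gives
\[
(\p_t+\ell\p_x)f^r+\ell_x\big((\gamma+1)f^r-r\p_rf^r\big)=\p_x\chi(D/r)u+Q^r .
\]
At $r=\rho$, equation \eqref{rho} shows that the factor multiplying $\ell_x$ equals $1-\rho J$. It also shows that $(\p_t+\ell\p_x)f^r=-J(\p_t+\ell\p_x)\rho$. Therefore
\[
JG=\big(\p_x(\chi(D)-\chi(D/r))u-Q^r\big)\big|_{r=\rho}.
\]
The first expression on the right involves only frequencies comparable to $\delta$, so it is bounded by $C|\rho-1|g\les g^2$.

The terms of $Q^r$ with an input of modulus less than $3\delta$ have both moduli $\nu\le\mu\le5\delta$. By Lemma \ref{delta}(b), their size is $\nu^2\mu^{\gamma-1}+\nu^\gamma\mu\les\nu^{\gamma_*}\mu^{\gamma+1-\gamma_*}$. The terms of $g^2$ obey the same bound. After multiplication by $P$, all these terms have defect $0$ and size \eqref{sourcesize}.

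The other terms of $-Q^r$ add up to $\p_x\Phi$ when $r=1$. Replacing $\rho$ and $J$ by $1$ in them costs $g$ times terms of size $1$ with two comparable inputs of modulus at least $3\delta$. After multiplication by $P$, these have $n\ge5$, $d\le1$ and size \eqref{sourcesize}.
\end{proof}

\subsection{The corrected densities}
Let $I=(1-3\delta,1+3\delta)$. Let $\wt\chi$ be an even cutoff equal to $1$ on $\pm I$ and supported in $||\xi|-1|\le4\delta$. Define
\[
b(\xi_1,\xi_2)=\frac{(\xi_1+\xi_2)\,\wt\chi(\xi_1+\xi_2)\,(1-\chi(\xi_1))(1-\chi(\xi_2))}{2\big(\omega(\xi_1)+\omega(\xi_2)-\omega(\xi_1+\xi_2)\big)},\qquad B=\fm b,\qquad w=u+B.
\]
For $0<\xi\le\eta$ we have $\omega(\xi)+\omega(\eta)-\omega(\xi+\eta)\ge\xi^{-\beta}$. By symmetry, the denominator of $b$ has modulus at least $\min\{|\xi_1|,|\xi_2|,|\xi_1+\xi_2|\}^{-\beta}\gtrsim1$ on the support of the numerator. Hence $b$ is smooth, real and even, and $w$ is real. The terms of $B$ have size $1$. For large inputs this is seen by treating $\xi_1+\xi_2$ as a third variable.

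For $m\in C_0^\infty(I\times(-I))$, let $M$ and $F$ be the bilinear forms with symbols $m$ and $Vm$, where
\[
V(\xi_1,\xi_2)=-\frac{\omega(\xi_1)+\omega(\xi_2)}{\xi_1+\xi_2},\qquad V(k,-k)=v(k).
\]
The function $V$ is smooth near $(1,-1)$. We also put $m_\circ(k)=m(k,-k)$.

\begin{proposition}\label{df}
There are functions $\cM,\cF,\cR$, depending linearly on $m$, such that
\begin{equation}\label{dfeq}
\p_t\cM+\p_x(\ell\cM+\cF)=\cR,\qquad\|\cR\|_{L^1_{x,t}}\le C_K\ep^2e_1^2,
\end{equation}
and
\[
\cM=M(w,w)+\fm{m_4}+\cM^{lo},\qquad\cF=F(w,w)+\fm{f_4}+\cF^\flat+\cF^{lo}.
\]
They have the following properties, with all bounds proportional to $\|m\|_{C^{2N}}$.
\begin{itemize}
\item[(a)] Each summand is a density at scale $1$. Every term of $\cM^{lo}$ and $\cF^{lo}$ has degree at least $3$ and an input of modulus at most $2\delta$. Those of degree $3$ or $4$ also have an input of modulus $1+O(\delta)$.
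\item[(b)] The symbols $m_4,f_4$ are smooth and symmetric. They are supported within $O(\delta)$ of the permutations of $(1,-1,1,-1)$, $\pm(1,1,1,-3)$ and $\pm\frac13(1,1,1,-3)$. With $\kappa$ as in \eqref{kappa} and a function $\kappa_1$ independent of $m$,
\begin{equation}\label{diag}
6\big(f_4-v(k)m_4\big)(k,-k,k,-k)=-\tfrac12\big(\kappa m_\circ'+\kappa_1m_\circ\big)(k),\qquad k\in I.
\end{equation}
\item[(c)] $\cF^\flat$ is a finite sum of superpositions, with integrable kernels, of products $\tau_{h_1}u_{\la_1}\,\tau_{h_2}\overline{u_{\la_2}}\;\tau_{h_3}\p_x(u_{\la_3}\overline{u_{\la_4}})$ with all $\la_j=1+O(\delta)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the cubic correction.} At frequencies in $\pm I$, the quadratic part of $(\p_t-\p_xD^{a+1})B$ is $\frac12\p_x(u-\ell)^2$. The function $\ell^2$ has no such frequencies. So, at frequencies in $\pm I$,
\[
(\p_t-\p_xD^{a+1})w=Z:=-\p_x(\ell u)+\fm{ic},\qquad c(\xi_1,\xi_2,\xi_3)=-(\xi_2+\xi_3)\,b(\xi_1,\xi_2+\xi_3).
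\]
Since $\Omega+\sigma V=0$ in two variables, it follows that
\begin{equation}\label{weq}
\p_tM(w,w)+\p_xF(w,w)=M(Z,w)+M(w,Z).
\end{equation}
The cubic part of $\mathcal DM(w,w)+\p_xF(w,w)$ is therefore $\fm{-i\chi(\xi_3)\xi_3^2m^*}$, where
\[
m^*=\int_0^1(1-z)\Big(\p_1^2(\xi_1m)(\xi_1+z\xi_3,\xi_2)+\p_2^2(\xi_2m)(\xi_1,\xi_2+z\xi_3)\Big)dz .
\]
We define
\[
m_3=\frac{\chi(\xi_3)}\Omega\Big(\xi_3^2m^*+\xi_3|\xi_3|^\gamma(V\dot m)(\xi_1,\xi_2)\Big).
\]
On its support, $\xi_1$ and $-\xi_2$ equal $1+O(\delta)$, so $\Omega=\omega(\xi_3)+O(\delta)$. Thus $m_3$ is smooth in $(\xi_1,\xi_2)$ and is a symbol of order $|\xi_3|^{\gamma+1}$ in $\xi_3$. By construction,
\begin{equation}\label{nocubic}
\mathcal D\big(M(w,w)+\fm{m_3}\big)+\p_xF(w,w)-\p_xf^1\,\fm{V\dot m}
\end{equation}
has no quadratic or cubic part.

\emph{Step 2: the quartic correction.} Let $q$ be the symmetrization of
\[
i\,c(\xi_1,\xi_2,\xi_3)\big(m(\xi_1+\xi_2+\xi_3,\xi_4)+m(\xi_4,\xi_1+\xi_2+\xi_3)\big).
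\]
Then $\fm q$ is the quartic part of \eqref{weq} that does not involve $\p_x(\ell u)$. On $\sigma=0$, the factor $c$ is odd and the other factor is even. Hence $q$ is odd and symmetric there, so it vanishes at every permutation of $(\xi,-\xi,\eta,-\eta)$.

On the support of $q$, we have $\sigma=O(\delta)$ and one variable lies in $\pm I$. By (F2), the terms of $\fm q$ with positive defect have frequencies within $O(\delta)$ of the points listed in (b). Let $\Theta$ be a symmetric cutoff to $O(\delta)$-neighborhoods of those points, independent of $m$. We take $\Theta=1$ near all these frequencies and near $(k,-k,k,-k)$, $k\in I$. We claim that there are smooth $m_4,f_4$ with
\begin{equation}\label{division}
\Theta q+i\Omega m_4+i\sigma f_4=0.
\end{equation}
Near the multiples of $(1,1,1,-3)$ we have $\Omega\ne0$, and we divide by $\Omega$. Near $(1,-1,1,-1)$ we use the coordinates $\xi_1$, $y=\xi_1+\xi_2$, $y'=\xi_1+\xi_4$ and $\sigma$. On $\sigma=0$,
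\begin{equation}\label{Gamma}
\Omega=yy'\,\Gamma,\qquad\Gamma=\int_0^1\!\!\int_0^1\omega''(\xi_1-zy-z'y')\,dz\,dz'>0,
\end{equation}
and $q$ vanishes where $yy'=0$. Taylor's formula gives $q=\sigma q_1+yy'q_2$ and $\Omega=\sigma\Omega_1+yy'\Gamma$, with smooth $q_1,q_2,\Omega_1$. Eliminating $yy'$, multiplying by $\Theta$ and symmetrizing, we obtain \eqref{division}.

To prove \eqref{diag}, consider the line $\xi(z)=(k+z,-k+z,k+z,-k+z)$, and put $c_k(z)=c(-k+z,k+z,k+z)$. The symbol $c$ is odd, and it vanishes when $|\xi_2+\xi_3|\le\delta/2$. Hence, for small $z$,
\[
6q(\xi(z))=i\big(c_k(z)\,m(k+3z,-k+z)-c_k(-z)\,m(k+z,-k+3z)\big).
\]
We have $c_k(0)=-2k\,b(-k,2k)=\kappa(k)$. So the derivative of this expression at $z=0$ is $2i(\kappa m_\circ'+\kappa_1m_\circ)(k)$, where $\kappa_1(k)=c_k'(0)$. Along the same line, $\sigma=4z$ and $\Omega=-4v(k)z+O(z^2)$. Differentiating \eqref{division} at $z=0$ gives \eqref{diag}.

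\emph{Step 3: inserting $\rho$.} Put
\[
\cM_0=M(w,w)+\fm{m_3}+\fm{m_4}=\sum_p\fm p,\qquad\cF_0=F(w,w)+\fm{f_4}.
\]
Here $p$ runs over $m$, the cubic and quartic symbols of $M(w,w)$, $m_3$ and $m_4$. We define
\[
\cM=\sum_p\fm{p^r}\big|_{r=\rho},\qquad\cF^{lo}=\fm{V(m^r-m)}\big|_{r=\rho}.
\]
Then $\cM^{lo}=\fm{m_3}+\cM-\cM_0$. Differentiation in $r$ preserves the symbol bounds, and $|\rho-1|\les g$. This gives (a) for all the summands defined so far. By \eqref{transport} and the chain rule,
\begin{equation}\label{full}
\begin{aligned}
\p_t\cM&+\p_x(\ell\cM+\cF_0+\cF^{lo})=\p_x\big(\cF_0-\fm{Vm}\big)\\
&+\Big(G\sum_p\fm{\p_rp^r}+\rho_x\fm{V\p_rm^r}+\sum_{p\ne m}\fm{i\Omega p^r}+\sum_p\fm{\mathcal Tp^r}\Big)\Big|_{r=\rho}.
\end{aligned}
\end{equation}

The forms $\fm{i\Omega p^r}$ and $\fm{\mathcal Tp^r}$, and their $r$-derivatives, have output frequency $O(\delta)$. We claim that their terms have size
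\begin{equation}\label{Tsize}
\La_1[\La_n]^{\gamma_*-\gamma}\prod_j[\La_j]^\gamma,
\end{equation}
uniformly in $r$. Indeed, $\Omega m_3^r$ has size $\nu^2$, where $\nu$ is the modulus of the third input. The other symbols $\Omega p^r$ have size $1$, and all their inputs are $\gtrsim1$.

For $\mathcal Tp^r$, Lemma \ref{delta}(a) applies to every variable except the third variable of $m_3$. Splitting such a variable into inputs of moduli $\nu\le\mu$ gives $\mu\gtrsim1$, and multiplies the size by at most $\La_1[\nu]^2$. To the third variable of $m_3$ we apply Lemma \ref{delta}(b) with $\alpha=\gamma+2$, which gives size $[\nu]^2[\mu]^\gamma$. This proves \eqref{Tsize}.

On the right side of \eqref{full}, replace $G$ by $\p_x\Phi$, $\rho_x$ by $-\p_xf^1$, and $r=\rho$ by $r=1$. All the errors are sources:
\begin{itemize}
\item The error containing $G_0$ is covered by Lemma \ref{rholemma}.
\item The errors in $\rho_x\fm{V\p_rm^r}$ are bounded by $g^2$ times quadratic terms with inputs near $\pm1$. They have defect $0$.
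\item The others are bounded by $g$ times terms of degree at least $3$, size \eqref{Tsize} and output frequency $O(\delta)$. The input of $g$ is separated from the two largest inputs, so $d\le1$. If the term multiplying $g$ is cubic, then (F1) gives $d=0$.
\end{itemize}

\emph{Step 4: the remaining terms.} After these replacements, the right side of \eqref{full} becomes
\[
\mathcal D\cM_0+\p_x\cF_0-\p_xf^1\,\fm{V\dot m}+\p_x\Phi\sum_p\fm{\dot p}.
\]
By \eqref{nocubic}, this is a sum of forms of degree at least $4$. They have size \eqref{Tsize} and output frequency $O(\delta)$. By (F1), everything is a source except the quartic terms with positive defect.

By (F2), the inputs of these terms are much larger than $\delta$, so none of them lies in the support of $\chi$. By \eqref{weq} and \eqref{division}, only three expressions can then contribute. The first is $\fm{(1-\Theta)q}$, which has no such terms by the choice of $\Theta$. The second arises when the nonlinearity falls on the third variable of $m_3$. The third is $\p_x\Phi\,\fm{\dot m}$. With $\zeta=\xi_3+\xi_4$, the last two have combined symbol
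\[
\tfrac i2\zeta\big(|\zeta|^\gamma\chi(\zeta)\dot m(\xi_1,\xi_2)-m_3(\xi_1,\xi_2,\zeta)\big)=(i\zeta)^2\,p^\flat(\xi_1,\xi_2,\zeta).
\]
The symbol $p^\flat$ is compactly supported, smooth in $(\xi_1,\xi_2)$, and of order $|\zeta|^\beta$ in $\zeta$. Since $\beta>0$, its kernel $\mathcal K$ satisfies
\[
\int|\mathcal K(h)|(1+|h_1-h_2|)^Ndh\les\|m\|_{C^{2N}}.
\]
By (F2), we are left with finitely many expressions
\[
\int\mathcal K(h)\,P_1\,\p_x^2P_2\,dh,\qquad P_1=\tau_{h_1}u_{\la_1}\,\tau_{h_2}\overline{u_{\la_2}},\qquad P_2=\tau_{h_3}(u_{\la_3}\overline{u_{\la_4}}),
\]
with all $\la_j=1+O(\delta)$. Write $P_1\p_x^2P_2=\p_x(P_1\p_xP_2)-\p_xP_1\,\p_xP_2$. The first part defines $-\p_x\cF^\flat$, and $\cF^\flat$ satisfies (a) and (c). By \eqref{H3}, the second part has $L^1_{x,t}$ norm at most $C_KA_1^2e_1^2\le C_K\ep^2e_1^2$. We let $\cR$ be the sum of this part and all the sources. Lemma \ref{sums}(ii) completes the proof.
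\end{proof}

\section{Energy and interaction Morawetz estimates}\label{morawetz}

We now prove Proposition \ref{boot}. The order matters, because critical terms carry no factor of $\ep$. We first improve \eqref{H1}, then \eqref{H2} for distant frequencies, then \eqref{H4}, and finally the remaining bounds.

\subsection{The energy estimate}
Take $m=\psi(\xi_1)\psi(-\xi_2)$, so that $M(u,u)=|u_1|^2$. Integrating \eqref{dfeq} and using Lemma \ref{sums}(i), we get
\[
\|u_1(t)\|^2\le(1+C_K\ep)e_1^2 .
\]
By scaling, \eqref{H1} holds with constant $2$. Consequently, for every $m$,
\begin{equation}\label{Mbound}
\|\cM\|_{L^\infty_tL^1_x}+\|\cR\|_{L^1_{x,t}}\les\|m\|_{C^{2N}}\,e_1^2,
\end{equation}
with a constant independent of $K$.

\subsection{Separated frequencies}
By scaling, let $\mu=1$ and $\la\ge1+\delta$. We have to estimate
\[
Y=\int_0^T\!\!\iint W_R(x-y)\,|u_1(x)|^2|u_\la(y)|^2\,dx\,dy\,dt .
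\]
Since $|u_1|^2\les W_{\delta^{-2}}*|u_1|^2$, we may assume $R\ge\delta^{-2}$.

Keep $m=\psi(\xi_1)\psi(-\xi_2)$. Rescaling Proposition \ref{df} to frequency $\la$ gives
\[
\p_t\wt\cM+\p_x(\wt\ell\,\wt\cM+\wt\cF)=\wt\cR,\qquad\wt\ell=\chi(D/\la)u .
\]
Here $\wt\cM$ and $\la^\gamma\wt\cF$ are densities at scale $\la$. The quadratic part of $\wt\cM$ is $|u_\la|^2$, and \eqref{Mbound} holds with $e_\la$ in place of $e_1$. With the function $\rho$ of scale $1$, define
\[
\mathcal I(t)=\frac1\pi\iint\arctan\Big(\frac1R\int_y^x\rho\Big)\cM(x)\wt\cM(y)\,dx\,dy,\qquad\mathcal W=W_R\Big(\int_y^x\rho\Big).
\]
Then $|\mathcal W-W_R(x-y)|\le C_K\ep\,W_R(x-y)$. By \eqref{Mbound} and $e_1\le A_1$, both $\mathcal I$ and the contributions of $\cR$ and $\wt\cR$ to $\int_0^T\mathcal I'\,dt$ are $\les A_1^2e_\la^2$. When we differentiate $\mathcal I$, the terms containing $\ell(x)$ cancel. We obtain
\begin{equation}\label{sepid}
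\begin{aligned}
\Big|\int_0^T\!\!\iint\mathcal W\Big\{&\rho(x)\cF(x)\wt\cM(y)-\rho(y)\cM(x)\wt\cF(y)\\
&+\Big(\rho(y)(\ell-\wt\ell)(y)+\int_y^xG\Big)\cM(x)\wt\cM(y)\Big\}\Big|\les A_1^2e_\la^2 .
\end{aligned}
\end{equation}

The second line contributes at most $C_K\ep A_1^2e_\la^2$. To see this, note first that $|\ell-\wt\ell|+|\Phi|\le C_K\ep$ by \eqref{bern}, while the integral of $\mathcal W|\cM||\wt\cM|$ is at most $C_KA_1^2e_\la^2$ by \eqref{H2} and Lemma \ref{sums}(iii). For the part containing $G_0$, the monotonicity of $W_R$ gives
\[
W_R(x-y)\Big|\int_y^xG_0\Big|\le(W_R*|G_0|)(x).
\]
We integrate $|\wt\cM|$ in $y$, and apply Lemmas \ref{rholemma} and \ref{sums}(ii).

We turn to the first line. On the support of $m$, which has diameter $O(\delta^2)$, we have $V-\beta=O(\delta^2)$. Fourier inversion at scale $\delta^2$ gives
\[
\big|F(u,u)-\beta|u_1|^2\big|\le O(\delta^2)\,W_{\delta^{-2}}*|u_1|^2 .
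\]
The rescaled bound compares the quadratic part of $\wt\cF$ with $\beta\la^{-\gamma}|u_\la|^2$. Also, $W_{R+R'}\le2W_R$ for $R'\le R$. So the quartic part of the first line has real part at least
\[
\big(\beta(1-\la^{-\gamma})-O(\delta^2)-C_K\ep\big)Y\gtrsim Y,
\]
since $\la\ge1+\delta$ and $\delta$ is small. Lemma \ref{sums}(iii) now yields
\begin{equation}\label{Y}
Y\les A_1^2e_\la^2+Y_{crit},
\end{equation}
where $Y_{crit}$ is the total $L^1_{x,t}$ norm of the critical terms of $\cF\cdot W_R*|\wt\cM|$ and $\cM\cdot W_R*|\wt\cF|$.

\begin{lemma}\label{far}
For $\la\ge20\mu$, estimate \eqref{H2} holds with a constant independent of $K$.
\end{lemma}

\begin{proof}
Let $\mu=1$. The factor at scale $\la$ has two inputs of modulus at least $5$. In a critical term, the factor at scale $1$ can therefore have at most one input of modulus at most $4$, and none if $d=2$. By Proposition \ref{df}, this factor is $M$ or $F$ evaluated at $(u,B)$ or $(B,u)$ if $n=5$, and at $(B,B)$ if $n=6$. The other factor is quadratic.

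Each piece $B'$ of $B$ that occurs has two inputs $\mu_1,\mu_2$ of modulus greater than $4$ and comparable to $\la$. Its output frequency is near $\pm1$, so $\mu_1$ and $\mu_2$ have opposite signs. Dividing its symbol by the output frequency, we write $B'$ as a superposition of translates of $\p_x(u_{\mu_1}\tau_hu_{\mu_2})$. The kernel has bounded integral against $(1+\la|h|)^N$. Thus \eqref{H3} gives
\[
\|B'\|_{L^2_{x,t}}\les K\la^{-\frac\beta2}A_\la e_\la\le KA_1e_\la .
\]
If $n=5$, we use this bound, then \eqref{H2} for a pair of moduli near $(\la,1)$, and \eqref{bern} for the last factor. If $n=6$, we use this bound twice and \eqref{bern} twice. In both cases $Y_{crit}\le C_K\ep A_1^2e_\la^2$, and \eqref{Y} proves the lemma.
\end{proof}

\subsection{The $L^6$ estimate}
Let $\eta,\wt\eta\in C_0^\infty(I)$ be real, and let $h\in\R$. With $\Gamma$ as in \eqref{Gamma}, put
\[
H(\xi)=-\frac{\xi_1+\xi_4}{\Gamma}\,\eta(\xi_1)\eta(-\xi_2)\wt\eta(\xi_3)\wt\eta(-\xi_4)\,e^{ih(\xi_3+\xi_4)}.
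\]
Expanding the part independent of $h$ in a Fourier series, we write
\[
H=\sum_jm^{(j)}(\xi_1,\xi_2)\,\wt m^{(j)}(\xi_3,\xi_4),\qquad\sum_j\|m^{(j)}\|_{C^{2N}}\|\wt m^{(j)}\|_{C^{2N}}\les(1+|h|)^{2N},
\]
with all factors in $C_0^\infty(I\times(-I))$. We apply Proposition \ref{df} to each factor, and differentiate $\sum_j\iint_{x>y}\cM_j(x)\wt\cM_j(y)\,dx\,dy$. Both densities are now transported by $\ell$, so the terms containing $\ell$ cancel. By \eqref{Mbound},
\begin{equation}\label{closeid}
\Big|\sum_j\int_0^T\!\!\int\big(\cF_j\wt\cM_j-\cM_j\wt\cF_j\big)\,dx\,dt\Big|\les(1+|h|)^{2N}A_1^2e_1^2 .
\end{equation}
On $\sigma=0$, formula \eqref{Gamma} gives $V(\xi_1,\xi_2)-V(\xi_3,\xi_4)=-(\xi_1+\xi_4)\Gamma$. Hence, for every real $f\in L^2$,
\begin{equation}\label{square}
\sum_j\int\big(F_j(f,f)\wt M_j(f,f)-M_j(f,f)\wt F_j(f,f)\big)\,dx=\big\|\p_x\big(\fm\eta_f\,\tau_h\overline{\fm{\wt\eta}_f}\big)\big\|^2 .
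\end{equation}

\begin{lemma}\label{L6}
Estimate \eqref{H4} holds with constant $CK^{1/2}$.
\end{lemma}

\begin{proof}
Take $h=0$ and $\eta=\wt\eta=\eta_0^3$, where $0\le\eta_0\in C_0^\infty(I)$ equals $1$ on the support of $\psi$. By \eqref{square} with $f=w$, the part of \eqref{closeid} in which both factors are the bilinear expressions in $w$ is nonnegative. We discard it, and expand the rest in $u$. All remaining terms have degree at least $5$.

By Lemma \ref{sums}(iii), the noncritical terms contribute at most $C_K\ep A_1^2e_1^2$. Every quintic term comes from some $\cM^{lo}$ or $\cF^{lo}$, so $\La_1\ge20\La_5$. By Lemma \ref{far} we may take $K_2=C$ for these terms, and they contribute at most $CKA_1^2e_1^2$.

A critical sextic term has no input of modulus at most $2\delta$. It is thus the product of a quadratic term with a term of $\cF^\flat$, $\fm{m_4}$ or $\fm{f_4}$. We will use the following consequence of \eqref{H3}, \eqref{H4} and \eqref{bern}. If all $|\la_i|\sim1$ and $\la_1\la_2<0$, then
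\begin{equation}\label{special}
\Big\|\p_x(\tau_{h_1}u_{\la_1}\,\tau_{h_2}u_{\la_2})\prod_{i=3}^6\tau_{h_i}u_{\la_i}\Big\|_{L^1_{x,t}}\le C_K(1+|h_1-h_2|)^N\ep A_1^2e_1^2 .
\end{equation}
By Proposition \ref{df}(c), this takes care of $\cF^\flat$. The parts of $m_4$ and $f_4$ near multiples of $(1,1,1,-3)$ give noncritical terms. By symmetry, the other six parts contribute equally. We conclude that
\begin{equation}\label{J6}
\operatorname{Re}\int_0^T\!\!\int\fm{p_6}\,dx\,dt\les KA_1^2e_1^2,
\end{equation}
where $\fm{p_6}$ is obtained from
\[
\sum_j\Big(\fm{f_{4,j}}\wt M_j(u,u)+F_j(u,u)\fm{\wt m_{4,j}}-\fm{m_{4,j}}\wt F_j(u,u)-M_j(u,u)\fm{\wt f_{4,j}}\Big)
\]
by replacing each quartic symbol with six times its part near $(1,-1,1,-1)$.

The symbol $p_6$ is smooth and supported near $(1,-1,1,-1,1,-1)$. We evaluate it on the diagonal using \eqref{diag}. The terms with $\kappa_1$ cancel, and
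\[
p_6(k,-k,k,-k,k,-k)=-\frac{\kappa(k)}2(\p_k-\p_{k'})H(k,-k,k',-k')\Big|_{k'=k}=\frac{\kappa(k)}{\omega''(k)}\,\eta(k)^4 .
\]
Since $\kappa>0$ and $\omega''>0$, this equals $\eta_1(k)^6$ for the smooth function $\eta_1=(\kappa/\omega'')^{1/6}\eta_0^2$. This is where the defocusing sign is used. By Taylor's formula,
\[
p_6-\prod_{i=1}^6\eta_1\big((-1)^{i-1}\xi_i\big)=\sum_{i=1}^5(\xi_i+\xi_{i+1})\,r_i(\xi),
\]
with $r_i\in C_0^\infty$ supported near $(1,-1,1,-1,1,-1)$. The contribution of the right side is bounded by \eqref{special}. Therefore \eqref{J6} gives
\[
\|u_1\|_{L^6_{x,t}}^6\les\|\fm{\eta_1}\|_{L^6_{x,t}}^6\les KA_1^2e_1^2 .
\]
The lemma follows by scaling.
\end{proof}

\subsection{Proof of Proposition \ref{boot}}
It remains to improve \eqref{H2} for all separated pairs, and \eqref{H3}. By Lemma \ref{L6}, we may take $K_2=K$ and $K_4=CK^{1/2}$ in Lemma \ref{sums}(iii). All critical terms then come with the constant $CK^{3/2}$. Inequality \eqref{Y} gives \eqref{H2} with constant $CK^{3/4}$.

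For \eqref{H3}, let $\la=1$, and take $\eta=\psi$ and $\wt\eta=\psi(\cdot/\mu)$. Expand all of \eqref{closeid} in $u$. By \eqref{square} with $f=u$, the quartic part is $\|\p_x(u_1\tau_h\overline{u_\mu})\|_{L^2_{x,t}}^2$. By Lemma \ref{sums}(iii), the rest is $\les K^{3/2}(1+|h|)^{2N}A_1^2e_1^2$. This gives \eqref{H3} with constant $CK^{3/4}$. \qed

\section{Global existence and wave breaking}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Since $u(-x,-t)$ is also a solution, it suffices to consider $t\ge0$. Let $A_\la$ and $e_\la$ be the envelopes of $\phi\neq0$. We first consider an $H^\infty$ solution with $\|u_\la(0)\|\le e_\la$, and we fix $T_0<T^*$.

We claim that there is $t_0>0$ with the following property. Let $J\subset[0,T_0]$ be an interval of length at most $t_0$, at whose left endpoint $\|u_\la\|\le2e_\la$ for all $\la$. Then \eqref{H1}--\eqref{H4} hold on $J$ with a constant $K_0=K_0(a,s)$.

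By \eqref{env}, $e_\la\ge e_1\min\{1,\la^{-s-s_c}\}$. Since $u\in C([0,T_0];H^\infty)$, we can choose $t_0$ so that, for all $\la$,
\[
\int_J\|(u\p_xu)_\la\|\,dt\le e_\la,\qquad t_0^{1/2}\la^{1+\frac\gamma2}\sup_J\|u_\la\|\le1 .
\]
The first bound gives \eqref{H1} with constant $3$. The second, together with Bernstein's inequality, gives \eqref{H4}.

For the bilinear bounds, let $f_1$ and $f_2$ have the frequency supports of $u_\la$ and $u_\mu$, where $0<\mu\le\la$. By strict convexity, the map $(\xi,\eta)\mapsto(\xi-\eta,\omega(\xi)-\omega(\eta))$ is injective off the diagonal. Plancherel's theorem gives
\[
\big\|\p_x\big(U(t)f_1\,\overline{U(t)f_2}\big)\big\|_{L^2(\R^2)}^2=C\iint\frac{|\xi-\eta|^2\,|\widehat f_1(\xi)\widehat f_2(\eta)|^2}{|\omega'(\xi)-\omega'(\eta)|}\,d\xi\,d\eta\les\la^2\mu^\gamma\|f_1\|^2\|f_2\|^2 .
\]
For separated frequencies, the same bound holds without $\p_x$ and without $\la^2$. Both bounds are unchanged when $f_2$ is translated. Duhamel's formula then gives \eqref{H2} and \eqref{H3} on $J$, which proves the claim.

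Fix $K\geq 2+K_0$ with $K\ge CK^{3/4}+K_0$, where $C$ is the constant in Proposition \ref{boot}. Then take $\ep_0$ small. We apply the claim and Proposition \ref{boot} alternately, advancing by $t_0$ at each step. This proves \eqref{H1}--\eqref{H4} on $[0,T_0]$, with $\|u_\la(t)\|\le2e_\la$. By \eqref{envsum} and conservation of mass, the $H^s$ norm of $u$ is bounded independently of $T_0$. Lemma \ref{local} gives $T^*=\infty$.

Apply this to the data $\mathbf 1_{[0,n]}(D)\phi$. The bounds are uniform in $n$. By continuous dependence, they hold for the solution with datum $\phi$ on its whole lifespan. This solution is therefore global and satisfies (i).

By \eqref{H4}, $\la^{(5\gamma+2)/6}\|u_\la\|_{L^6(\R^2)}\les A_\la^{2/3}$. Since $5\gamma+2=-5a-3$ and $\sum A_\la^{4/3}\le\ep^{4/3}$, the Littlewood--Paley inequality gives (ii).

Finally, for fixed $\la$ the function $t\mapsto\|u_\la(t)\|_{L^6}$ is Lipschitz and belongs to $L^6(\R)$. So it tends to zero, and so does $\|u_\la(t)\|_{L^\infty}$. We also have the summable bound
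\[
(1+\la^\gamma)\|u_\la(t)\|_{L^\infty}\les A_\la+\mathbf 1_{\{\la\le1\}}\la^{1/2}\|\phi\|.
\]
Dominated convergence gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{breaking}]
We adapt the classical argument of \cite{CE}. Let $\phi$ be a Schwartz function with $\|\phi\|\le1$. Put $\ell=\chi(D)u$, $z=u-\ell$ and $q=z_x$. Then
\[
z_t+uz_x=\p_xD^{a+1}z-u\ell_x+\tfrac12\chi(D)\p_x(u^2).
\]
By conservation of mass, $\ell$, $\chi(D)(u^2)$ and their $x$-derivatives are bounded. Since $\beta>0$, the operator $\p_xD^{a+1}$ is bounded in $L^\infty$ on functions with frequencies $|\xi|\ge\delta/2$. It follows that $u$ is bounded on finite time intervals. Differentiating the equation, and using $\|z\|_{L^\infty}\les\|q\|_{L^\infty}$, we get
\[
|q_t+uq_x+q^2|\le C_0(1+\|q\|_{L^\infty}).
\]
The functions $y_\pm(t)=\sup_x(\pm q)$ are locally Lipschitz. As long as $y_->y_+$, they satisfy, almost everywhere,
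\[
y_-'\ge y_-^2-C_0(1+y_-),\qquad y_+'\le C_0(1+y_-).
\]
Suppose that $y_->y_+$ and $y_-^2>4C_0(1+y_-)$ at $t=0$. Then both inequalities persist, and $y_-'\ge\frac34y_-^2$. Hence $T^*<\infty$, and the slope blows up by Lemma \ref{local}.

These conditions hold for $\phi(x)=-nx\,e^{-n^2x^2}$ with $n$ large. Indeed, $\|\phi\|\to0$, $\inf\phi'=-n$ and $\sup\phi'=2e^{-3/2}n$. By \eqref{scaling}, the data $\la^{a+1}\phi(\la x)$ also lead to breaking. For $s<s_c$, their $H^s$ norms tend to zero as $\la\to\infty$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{local}]
We explain why the singularity of $\omega$ at the origin does not affect the classical argument. A function $u\in C([0,T];H^s)$ satisfies the Duhamel formula if and only if $y=U(-t)u$ solves
\[
\p_ty=-U(-t)(u\p_xu)\quad\text{in }H^{s-1}.
\]
The group $U(t)$ is strongly continuous and unitary on every Sobolev space, and it commutes with mollifiers. Hence all Sobolev energy identities for solutions, for their differences and for the Friedrichs approximations coincide with those of the Burgers equation. In particular, mass is conserved, and for two solutions $u$ and $\wt u$,
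\[
\frac d{dt}\|u-\wt u\|^2\les\big(\|u_x\|_{L^\infty}+\|\wt u_x\|_{L^\infty}\big)\|u-\wt u\|^2.
\]
The commutator estimate of \cite{KP} gives
\[
\frac d{dt}\|u\|_{H^s}^2\les\|u_x\|_{L^\infty}\|u\|_{H^s}^2.
\]
Existence, uniqueness and the continuation criterion follow from these two inequalities. Continuity in time and continuous dependence follow from the regularization argument of Bona and Smith \cite{BS}, which uses only the same energy identities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004).

\bibitem{CE} A. Constantin and J. Escher, \emph{Wave breaking for nonlinear nonlocal shallow water equations}, Acta Math. 181 (1998).

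\bibitem{CRP} A. Cunha, O. Ria\~no and A. Pastor, \emph{On the decay of solutions for the negative fractional KdV equation}, arXiv:2501.15306.

\bibitem{EW} M. Ehrnstr\"om and Y. Wang, \emph{Enhanced existence time of solutions to the fractional Korteweg--de Vries equation}, arXiv:1804.06297.

\bibitem{GHJ} R. Grimshaw, K. Helfrich and E. R. Johnson, \emph{The reduced Ostrovsky equation: integrability and breaking}, Stud. Appl. Math. 129 (2012).

\bibitem{GP} R. Grimshaw and D. Pelinovsky, \emph{Global existence of small-norm solutions in the reduced Ostrovsky equation}, arXiv:1210.6526.

\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, \emph{Long time solutions for a Burgers--Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{IPT} M. Ifrim, B. Pineau and D. Tataru, \emph{Rough global solutions for 3D gravity waves with nonlocalized data}, arXiv:2611.36584.

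\bibitem{IT1} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, arXiv:2205.12212.

\bibitem{IT3} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic dispersive equations, Part III: the quasilinear Schr\"odinger flow}, arXiv:2306.00570.

\bibitem{IT4} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations, Part IV: general dispersion relations}, arXiv:2410.10052.

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988).

\bibitem{KS} C. Klein and J.-C. Saut, \emph{A numerical approach to blow-up issues for dispersive perturbations of Burgers' equation}, arXiv:1401.1390.

\bibitem{LPS} F. Linares, D. Pilod and J.-C. Saut, \emph{Dispersive perturbations of Burgers and hyperbolic equations I: local theory}, arXiv:1302.7146.

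\bibitem{LiuPS} Y. Liu, D. Pelinovsky and A. Sakovich, \emph{Wave breaking in the Ostrovsky--Hunter equation}, arXiv:0904.2547.

\bibitem{MPV} L. Molinet, D. Pilod and S. Vento, \emph{On well-posedness for some dispersive perturbations of Burgers' equation}, arXiv:1702.03191.

\bibitem{OP} S.-J. Oh and F. Pasqualotto, \emph{Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation}, arXiv:2107.07172.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{SW1} J.-C. Saut and Y. Wang, \emph{The wave breaking for Whitham-type equations revisited}, arXiv:2006.03803.

\bibitem{SW2} J.-C. Saut and Y. Wang, \emph{Long time behavior of the fractional Korteweg--de Vries equation with cubic nonlinearity}, arXiv:2003.05910.

\bibitem{Shatah} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985).

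\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps II. Small energy in two dimensions}, Comm. Math. Phys. 224 (2001).

\end{thebibliography}

\end{document}
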